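\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\Pm}{\mathcal P}
\newcommand{\Cl}{\mathcal C}
\newcommand{\sr}{\mathcal{SR}}
\newcommand{\dibar}{\overline\partial}
\newcommand{\vtb}{\overline\vartheta}
\newcommand{\thb}{\overline\theta}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{Quaternionic Wirtinger operators by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

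\begin{abstract}
We give a short, self-contained proof of Perotti's theorem on the Wirtinger operators of several quaternionic variables: on slice functions they equal the slice partial derivatives, they commute, they obey the Leibniz rule, and they characterize slice regularity. The proof evaluates the operators on an ordered product of imaginary units, where the sum that defines them factors. It needs neither the theory of partial spherical derivatives nor the one-variable characterization of slice regularity. We also prove the version of the theorem for arbitrary open subsets of $\HH^n$, without global extension theorems.

\medskip
\noindent\emph{2020 MSC:} Primary 30G35; Secondary 32A30.

\medskip
\noindent\emph{Keywords:} Wirtinger operators, Slice-regular functions, Spherical Dirac operator.
\end{abstract}

\section{Introduction}

The purpose of this note is to derive the main properties of the quaternionic Wirtinger operators $\theta_1,\ldots,\theta_n$, $\thb_1,\ldots,\thb_n$ directly from their definition. Perotti \cite{Wirtinger} introduced these operators as counterparts on $\HH^n$ of the complex derivatives $\partial/\partial z_m$ and $\partial/\partial\overline z_m$.

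Their setting is the theory of slice-regular functions, founded by Gentili and Struppa \cite{GS} and developed through stem functions by Ghiloni and Perotti, in one variable \cite{GP11} and in several \cite{GP22}. A slice function of the variables $x_h=\alpha_h+J_h\beta_h$ is a sum of terms
\[
J_{h_1}\cdots J_{h_p}\,\varphi(\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n),\qquad h_1<\cdots<h_p,
\]
where the $J_h$ are imaginary units. Its slice partial derivatives are formed by applying $\frac12(\partial_{\alpha_m}\mp J_m\partial_{\beta_m})$, with the new factor $J_m$ inserted at its place in the ordered product. The first-order operators of \cite{GP13} put this factor on the far left, which in general is the right place only for $m=1$. Perotti's operators $\theta_m$, $\thb_m$, which have order $m$, correct this defect.

The main result of \cite{Wirtinger} has two parts.\footnote{Statement numbers in \cite{Wirtinger} and \cite{Local} refer to the arXiv versions.} On slice functions, $\theta_m$ and $\thb_m$ are the slice partial derivatives, so they commute and satisfy the Leibniz rule \cite[Theorem~31]{Wirtinger}. Among these functions, the equations $\thb_1f=\cdots=\thb_nf=0$ single out the slice-regular ones \cite[Theorem~35]{Wirtinger}. The second part also holds on open sets without axial symmetry \cite[Theorem~47]{Wirtinger}.

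The only earlier proof we know is the original one. It identifies the operators entering the definition with iterated spherical derivatives, establishes an Almansi-type decomposition related to those of \cite{Almansi,Binosi}, rewrites it in terms of slice products, and then compares slice derivatives in one and in several variables. Regularity is obtained from the one-variable characterization of \cite[Theorem~3.23]{GP22}. General open sets are handled by extension theorems for slice and for slice-regular functions, together with an identity principle.

Here we compute $\theta_m$ and $\thb_m$ on a single term $J_{h_1}\cdots J_{h_p}\varphi$. Each step in their definition replaces one factor by a real-valued function, and the final sum restores the factors by the distributive law. This is formula \eqref{eq:main}. The characterization of regularity then follows from Morera's theorem. Both parts hold with $\Cl^1$ in place of the $\Cl^n$ assumed in \cite{Wirtinger}, or $\Cl^2$ for commutativity. The auxiliary facts that we use are known, and we indicate their sources. We include their proofs, so that the argument depends only on calculus and elementary complex analysis.

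The note is organized as follows. Section~\ref{sec:pre} contains the definitions and two elementary lemmas. Section~\ref{sec:W} proves the two parts of the main result (Theorems~\ref{thm:W} and~\ref{thm:reg}). Section~\ref{sec:loc} treats arbitrary open sets (Theorem~\ref{thm:loc}).

\section{Preliminaries}\label{sec:pre}

\subsection{Slice functions of several variables}

Let $\s=\{J\in\HH:J^2=-1\}$, and let $\Pm(m)$ be the family of subsets of $\{1,\ldots,m\}$. For $K\in\Pm(m)$ put $K^c=\{1,\ldots,m\}\setminus K$. Given $q_1,q_2,\ldots$, we write $q_K$ for the product of the $q_h$, $h\in K$, in increasing order of $h$, with $q_\emptyset=1$. For $z=(\alpha_h+i\beta_h)_h\in\C^n$ and $J\in\s^n$, set
\[
\phi_J(z)=(\alpha_1+J_1\beta_1,\ldots,\alpha_n+J_n\beta_n)\in\HH^n.
\]
If $X$ is a subset of $\C^n$ or $\HH^n$, then $X_\bullet$ denotes the set of its points with no real coordinate. On $\HH^n_\bullet$ we use the coordinates $(z,J)$ given by $x=\phi_J(z)$ with all $\beta_h>0$.

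The following definitions are those of \cite{GP22,Wirtinger}. The algebra $\HH\otimes\C^{\otimes n}$ is obtained by adjoining to $\HH$ central elements $e_1,\ldots,e_n$ with $e_h^2=-1$. Let $D\subseteq\C^n$ be open and invariant under the conjugation of each coordinate. A function $F=\sum_{K\in\Pm(n)}e_KF_K$, with $F_K:D\to\HH$, is a \emph{stem function} if $F_K$ is odd in $\beta_h$ for $h\in K$ and even in $\beta_h$ for $h\notin K$. On the \emph{axially symmetric} open set $\Omega_D=\bigcup_J\phi_J(D)$ it induces the \emph{slice function} $f=\I(F)$:
\begin{equation}\label{eq:slice}
f(\phi_J(z))=\sum_{K\in\Pm(n)}J_KF_K(z).
\end{equation}
Products of stem functions are stem functions, and so are, for $F$ of class $\Cl^1$,
\[
\partial_mF=\tfrac12(\partial_{\alpha_m}-e_m\partial_{\beta_m})F,\qquad
\dibar_mF=\tfrac12(\partial_{\alpha_m}+e_m\partial_{\beta_m})F.
\]
The \emph{slice product} is $\I(F)\cdot\I(G)=\I(FG)$. The \emph{slice partial derivatives} are $\partial f/\partial x_m=\I(\partial_mF)$ and $\partial f/\partial x_m^c=\I(\dibar_mF)$. The function $f$ is \emph{slice-regular} if $F\in\Cl^1(D)$ and $\dibar_mF=0$ for all $m$.

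We need a weak form of the representation formula (cf.\ \cite[Proposition~6]{GP11} and \cite[Proposition~2.12]{GP22}).

\begin{lemma}\label{lem:rep}
Let $C=C_1\times\cdots\times C_n\subseteq\s^n$, where each $C_h$ has at least two points. The coefficients $c_K\in\HH$ of $P(J)=\sum_KJ_Kc_K$ are fixed $\R$-linear functions of finitely many values of $P$ on $C$.
\end{lemma}

\begin{proof}
We may take $|C_h|=2$, and it suffices to show that $P|_C=0$ forces all $c_K=0$. Write $P=P_0+J_1P_1$, with $P_0,P_1$ of the same form in $J_2,\ldots,J_n$. Comparing the two values of $J_1$ gives $P_1=P_0=0$ on $C_2\times\cdots\times C_n$. Now use induction on $n$.
\end{proof}

Thus $f=\I(F)$ determines $F$. Moreover $F$ is continuous if $f$ is, and $F$ is $\Cl^k$ on $D_\bullet$ exactly when $f$ is $\Cl^k$ on $(\Omega_D)_\bullet$.

\subsection{The one-variable operators}

Put $(u_1,u_2,u_3)=(i,j,k)$ and $v_m=\IM(x_m)=\sum_{l=1}^3x_{m,l}u_l$. Coefficients of differential operators always multiply on the left. The Euler operator $\mathbb E_m=\sum_lx_{m,l}\,\partial/\partial x_{m,l}$ equals $\beta_m\partial_{\beta_m}$. Hence the operators $\frac12(\partial_{\alpha_m}\pm v_m^{-1}\mathbb E_m)$ of \cite{GP13} are
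\[
\vartheta_m=\tfrac12(\partial_{\alpha_m}-J_m\partial_{\beta_m}),\qquad
\vtb_m=\tfrac12(\partial_{\alpha_m}+J_m\partial_{\beta_m}).
\]
With $L_{pq}=x_{m,p}\,\partial/\partial x_{m,q}-x_{m,q}\,\partial/\partial x_{m,p}$, the \emph{spherical Dirac operator} in $x_m$ is
\[
\Gamma_{x_m}=-iL_{23}+jL_{13}-kL_{12}=\sum_{l=1}^3(u_l\times v_m)\dd{}{x_{m,l}},
\]
where $\times$ is the vector product of $\IM(\HH)=\R^3$. We abbreviate $\sigma_m=(2v_m)^{-1}\Gamma_{x_m}$. The next identities come from \cite[Propositions~7 and~9(a)]{Local}, and the form $a-\overline xb$ comes from \cite{Almansi}.

\begin{lemma}\label{lem:one}
Let $g,a,b$ be $\HH$-valued $\Cl^1$ functions on an open subset of $\HH^n_\bullet$, with $a$ and $b$ independent of $J_m$. Then
\begin{gather}
g=\sigma_m(x_mg)-\overline x_m\,\sigma_mg,\label{eq:comm}\\
\sigma_m\big(x_m(a-\overline x_mb)\big)=a,\qquad \sigma_m(a-\overline x_mb)=b.\label{eq:ab}
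\end{gather}
\end{lemma}

\begin{proof}
Drop the index $m$. Since $u_l\times v$ is imaginary and orthogonal to $v$ and $u_l$, we have
\[
(u_l\times v)\,x=\overline x\,(u_l\times v),\qquad \sum_l(u_l\times v)\,u_l=\sum_l(u_l\times v)\times u_l=3v-v=2v.
\]
The product rule gives $\Gamma_x(xg)=2vg+\overline x\,\Gamma_xg$, which is \eqref{eq:comm}. The $L_{pq}$ differentiate only along $J$. So $\sigma a=0$, and then $\sigma(xa)=a$, for every $a$ independent of $J$. Apply this to $x(a-\overline xb)=xa-|x|^2b$ and to $a-\overline xb=xb+(a-2\alpha b)$.
\end{proof}

\section{Wirtinger operators}\label{sec:W}

\begin{definition}[{\cite[Definition~26]{Wirtinger}}]
Set $\Gamma^0_\emptyset f=f$ and, for $1\le m\le n$ and $K\in\Pm(m-1)$,
\begin{equation}\label{eq:rec}
\Gamma^m_{K\cup\{m\}}f=\sigma_m(x_m\Gamma^{m-1}_Kf),\qquad \Gamma^m_Kf=\sigma_m(\Gamma^{m-1}_Kf).
\end{equation}
The \emph{Wirtinger operators} are
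\[
\theta_mf=\sum_{K\in\Pm(m-1)}(-\overline x)_{K^c}\,\vartheta_m\Gamma^{m-1}_Kf,\qquad
\thb_mf=\sum_{K\in\Pm(m-1)}(-\overline x)_{K^c}\,\vtb_m\Gamma^{m-1}_Kf.
\]
\end{definition}

These expressions are defined on an open subset of $\HH^n_\bullet$ whenever each first-order operator in them acts on a $\Cl^1$ function. In particular they are defined for $f$ of class $\Cl^n$.

\begin{lemma}\label{lem:prod}
For $h=1,\ldots,m$, let $p_h=a_h-\overline x_hb_h$, where $a_h,b_h$ are smooth real-valued functions of $z_h$. Let $g$ be a $\Cl^1$ function independent of $J_1,\ldots,J_m$. Then
\[
\Gamma^m_K(p_1\cdots p_m\,g)=a_K\,b_{K^c}\,g\qquad\text{for all }K\in\Pm(m).
\]
\end{lemma}

\begin{proof}
The function $p_2\cdots p_mg$ is independent of $J_1$. By \eqref{eq:ab}, the first step of \eqref{eq:rec} therefore replaces $p_1$ by $a_1$ if $1\in K$, and by $b_1$ otherwise. This real factor can be absorbed into $g$. Repeat with $p_2,\ldots,p_m$.
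\end{proof}

For iterated spherical derivatives, instances of this factorization can be seen in the examples computed by Binosi \cite[\S3.1]{Binosi}.

\begin{theorem}\label{thm:W}
Let $f,g$ be slice functions on $\Omega=\Omega_D$, of class $\Cl^1$ on $\Omega_\bullet$. For $m=1,\ldots,n$, the functions $\theta_mf$ and $\thb_mf$ are defined on $\Omega_\bullet$, and there
\begin{gather}
\theta_mf=\dd f{x_m},\qquad \thb_mf=\dd f{x_m^c},\label{eq:id}\\
\theta_m(f\cdot g)=\theta_mf\cdot g+f\cdot\theta_mg,\qquad
\thb_m(f\cdot g)=\thb_mf\cdot g+f\cdot\thb_mg.\notag
\end{gather}
If $f$ is $\Cl^2$ on $\Omega_\bullet$, any two of the $2n$ Wirtinger operators commute on $f$.
\end{theorem}

\begin{proof}
Let $f=\I(F)$, and write one term of \eqref{eq:slice} as $J_HF_H=J_{H'}J_{H''}F_H$, where $H'=\{h\in H:h<m\}$ and $H''=H\setminus H'$. Then $J_{H'}=p_1\cdots p_{m-1}$, where each $p_h$ is one of
\[
1=1-\overline x_h\,0,\qquad J_h=\frac{\alpha_h}{\beta_h}-\overline x_h\,\frac1{\beta_h}.
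\]
So Lemma~\ref{lem:prod} applies. The factors $a_Kb_{K^c}$ are real and do not depend on $x_m$, so they commute with $\vtb_m$. Expanding the ordered product $(a_1-\overline x_1b_1)\cdots(a_{m-1}-\overline x_{m-1}b_{m-1})$ gives $J_{H'}=\sum_K(-\overline x)_{K^c}a_Kb_{K^c}$. Hence
\begin{equation}\label{eq:main}
\begin{split}
\thb_m(J_HF_H)&=\sum_{K\in\Pm(m-1)}(-\overline x)_{K^c}\,a_Kb_{K^c}\,\vtb_m(J_{H''}F_H)
=J_{H'}\,\vtb_m(J_{H''}F_H)\\
&=\tfrac12\big(J_H\,\partial_{\alpha_m}F_H+J_{H'}J_mJ_{H''}\,\partial_{\beta_m}F_H\big).
\end{split}
\end{equation}
The product $J_{H'}J_mJ_{H''}$ is $J_{H\cup\{m\}}$ if $m\notin H$, and $-J_{H\setminus\{m\}}$ if $m\in H$. The same rule gives $e_me_H$. Summing over $H$, we obtain $\thb_mf=\I(\dibar_mF)$. Changing the sign of $\partial_{\beta_m}$ gives $\theta_mf=\I(\partial_mF)$.

The operators $\partial_m$, $\dibar_m$ have constant central coefficients. They are therefore derivations, and they commute on $\Cl^2$ functions. By \eqref{eq:id}, this proves the remaining assertions.
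\end{proof}

\begin{remark}
The hypothesis in \cite{Wirtinger} is $f\in\Cl^n(\Omega_\bullet)$, which implies our $\Cl^2$ assumption if $n\ge2$. Nothing is lost for $n=1$ either. Forming both $\thb_1\theta_1f$ and $\theta_1\thb_1f$ requires $\partial_1F$ and $\dibar_1F$ to be $\Cl^1$, and then $F$ is $\Cl^2$.
\end{remark}

To characterize regularity, it remains to cross the hyperplanes $\beta_h=0$. As in \cite[Proposition~5]{Wirtinger}, we use the classical arguments of Painlev\'e and Osgood. We apply them to the stem function itself.

\begin{lemma}\label{lem:morera}
Let $F\in\Cl^0(D)\cap\Cl^1(D_\bullet)$ be a stem function with $\dibar_mF=0$ on $D_\bullet$ for all $m$. Then $F$ is real analytic on $D$, and $\I(F)$ is slice-regular.
\end{lemma}

\begin{proof}
Work in a polydisc contained in $D$, with centre $w$. Fix $m$, and give the target the complex structure $e_m$. Let $R$ be a closed rectangle in the $m$-th disc, with sides parallel to the axes. By Cauchy's theorem, $\int_{\partial R}F\,(d\alpha_m+e_m\,d\beta_m)=0$ if $R$ misses the real axis and the other variables are non-real. By continuity of $F$, and by cutting $R$ along the real axis, both restrictions can be dropped. Morera's theorem shows that $F$ is holomorphic in $z_m$.

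Now apply Cauchy's formula in each variable in turn. For small $r$ and $|z_h-w_h|<r$,
\[
F(z)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\prod_{h=1}^n\Big(1-\frac{\zeta_h}{r}\exp(-e_ht_h)\Big)^{-1}F(w_1+re^{it_1},\ldots,w_n+re^{it_n})\,dt,
\]
where $\zeta_h$ is $z_h-w_h$ with $i$ replaced by $e_h$. Expanding the geometric series shows that $F$ is real analytic.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $f$ be a continuous slice function on $\Omega=\Omega_D$, of class $\Cl^1$ on $\Omega_\bullet$. Then $f$ is slice-regular on $\Omega$ if and only if $\thb_mf=0$ on $\Omega_\bullet$ for $m=1,\ldots,n$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rep}, the stem function $F$ of $f$ lies in $\Cl^0(D)\cap\Cl^1(D_\bullet)$. By \eqref{eq:id} and the same lemma, $\thb_mf=0$ is equivalent to $\dibar_mF=0$ on $D_\bullet$. Apply Lemma~\ref{lem:morera}.
\end{proof}

\begin{remark}\label{rem:analytic}
The next section uses the standard fact that $\I(F)$ is real analytic when $F$ is (see \cite{GP11,GP22}). To verify it near $y=\phi_I(w)$, with all $\IM(w_h)\ge0$, let $N=\{h:y_h\in\R\}$. For $h\in N$, the Taylor series of $F_K$ at $w$ contains only odd powers of $\beta_h$ if $h\in K$, and only even powers otherwise. Thus $J_KF_K$ is analytic in $\alpha_h,\beta_h^2,J_h\beta_h$ for $h\in N$, and in $\alpha_h,\beta_h,J_h$ for $h\notin N$. All of these are analytic functions of $x$ near $y$.
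\end{remark}

\section{Locally slice-regular functions}\label{sec:loc}

Let $U\subseteq\HH^n$ be any open set. For $y\in U$, let $\Sigma_m(y)$ be the set of points of $U$ obtained from $y=\phi_J(z)$ by varying $J_m$ alone. Let
\[
\mathcal D_m=\tfrac12\Big(\partial_{\alpha_m}+\sum_{l=1}^3u_l\dd{}{x_{m,l}}\Big)
\]
be the Cauchy--Riemann--Fueter operator in $x_m$. Define $A^m_Kf$ by the recursion \eqref{eq:rec}, with $-\mathcal D_m$ in place of $\sigma_m$. Written out, Definitions 11, 13, 39 and 42 of \cite{Wirtinger} give the following classes.

\begin{definition}\label{def:loc}
A function $f\in\Cl^0(U)\cap\Cl^n(U_\bullet)$ is \emph{strongly slice} if $\Gamma^m_Kf$ is constant on $\Sigma_m(y)$ for all $1\le m\le n$, $K\in\Pm(m)$ and $y\in U_\bullet$.

A function $f\in\Cl^n(U)$ is \emph{strongly slice-regular}, written $f\in\sr(U)$, if for $1\le m\le n$:
\begin{enumerate}
\item[(a)] for all $K\in\Pm(m-1)$ and $I\in\s$, and all fixed values of the other variables, $A^{m-1}_Kf$ is holomorphic in $x_m\in\R+I\R$ with respect to left multiplication by $I$;
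\item[(b)] for all $K\in\Pm(m)$ and $y\in U$, $A^m_Kf$ is constant on $\Sigma_m(y)$.
\end{enumerate}
Replacing ``constant'' by ``locally constant'' defines the \emph{locally strongly slice} functions and the class $\sr_{loc}(U)$ of \emph{locally slice-regular} functions.
\end{definition}

In \cite{Wirtinger}, strong sliceness also includes the continuity of $\Gamma^{m-1}_Kf$ in $x_m$ at real values of $x_m$. We do not need this hypothesis.

\begin{theorem}\label{thm:loc}
Let $f\in\Cl^0(U)\cap\Cl^n(U_\bullet)$.
\begin{enumerate}
\item[(i)] If $f$ is strongly slice, then $f\in\sr(U)$ exactly when $\thb_1f=\cdots=\thb_nf=0$ on $U_\bullet$.
\item[(ii)] If $f$ is locally strongly slice, then $f\in\sr_{loc}(U)$ exactly when the same equations hold.
\end{enumerate}
\end{theorem}

\begin{proof}
From $v_mu_l=-x_{m,l}-u_l\times v_m$ we get $-\mathcal D_m=\sigma_m-\vtb_m$ on $U_\bullet$ (this is \cite[Theorem~8]{Local}). Also $\vtb_m(x_mg)=x_m\vtb_mg$. So if $\vtb_mg=0$, then $-\mathcal D_m$ and $\sigma_m$ agree on both $g$ and $x_mg$. By induction on $m$, each of the systems
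\begin{equation}\label{eq:sys}
\vtb_mA^{m-1}_Kf=0\quad\text{for all }m,K,\qquad\qquad
\vtb_m\Gamma^{m-1}_Kf=0\quad\text{for all }m,K
\end{equation}
on $U_\bullet$ implies that $A^m_Kf=\Gamma^m_Kf$ on $U_\bullet$ for all $m,K$. The two systems are therefore equivalent. The first is condition (a) on $U_\bullet$, and the second implies $\thb_mf=0$. This proves necessity in (i) and (ii).

For sufficiency, let $f$ be locally strongly slice, with $\thb_mf=0$ for all $m$.

\smallskip
\emph{Step 1: product neighbourhoods.} Let $y=\phi_I(w)\in U$, with all $\IM(w_h)\ge0$. For small $r>0$ put
\[
B=\{z:|z_h-w_h|<r,\ \beta_h\ge0\text{ for all }h\},\qquad C=C_1\times\cdots\times C_n,
\]
where $C_h=\s$ if $y_h\in\R$, and $C_h=\{J\in\s:|J-I_h|<r\}$ otherwise. Then $V=\{\phi_J(z):z\in B,\ J\in C\}$ is an open neighbourhood of $y$ in $U$, and $V_\bullet=B_\bullet\times C$ in the coordinates $(z,J)$. On $V_\bullet$, the function $\Gamma^m_Kf$ is independent of $J_m$, because $C_m$ is connected. By induction it is also independent of $J_1,\ldots,J_{m-1}$, because the $m$-th step of \eqref{eq:rec} involves only $x_m$.

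\smallskip
\emph{Step 2: $f$ is real analytic on $V$.} As in \cite[Theorem~38]{Wirtinger}, applying \eqref{eq:comm} in $x_1,\ldots,x_n$ successively gives $f=\sum_{K\in\Pm(n)}(-\overline x)_{K^c}\Gamma^n_Kf$ on $V_\bullet$. By Step~1, the functions $\Gamma^n_Kf$ depend only on $z$. Substituting $-\overline x_h=-\alpha_h+J_h\beta_h$, we see that \eqref{eq:slice} holds on $B_\bullet\times C$ for suitable $F_K$.

Lemma~\ref{lem:rep} expresses the $F_K$ linearly through finitely many functions $f\circ\phi_J$, $J\in C$. Hence the $F_K$ are $\Cl^n$ on $B_\bullet$ and extend continuously to $B$, and \eqref{eq:slice} holds on $B\times C$. If $\beta_h=0$ at $z\in B$, then $C_h=\s$ and the left side of \eqref{eq:slice} is unchanged by $J_h\mapsto-J_h$. By Lemma~\ref{lem:rep}, $F_K(z)=0$ whenever $h\in K$. Even and odd reflections therefore extend $F=\sum_Ke_KF_K$ to a continuous stem function on the open set $D=\{z:(\alpha_h+i|\beta_h|)_h\in B\}$, and $f=\I(F)$ on $V$.

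By \eqref{eq:id} and Lemma~\ref{lem:rep}, $\dibar_mF=0$ on $B_\bullet$, and so on $D_\bullet$ by symmetry. Lemma~\ref{lem:morera} and Remark~\ref{rem:analytic} show that $f$ is real analytic on $V$.

\smallskip
\emph{Step 3: the systems \eqref{eq:sys} hold.} The functions $g_H=\vtb_m\Gamma^{m-1}_Hf$ are smooth on $V_\bullet$ and independent of $J_1,\ldots,J_{m-1}$. Lemma~\ref{lem:prod}, with each $p_h$ equal to $1$ or $-\overline x_h$, gives $\Gamma^{m-1}_K\big((-\overline x)_{H^c}g_H\big)=\delta_{HK}\,g_H$. Summing over $H\in\Pm(m-1)$, we obtain $g_K=\Gamma^{m-1}_K(\thb_mf)=0$.

\smallskip
\emph{Step 4: conclusion.} Since $y$ was arbitrary, the functions $A^m_Kf$ are smooth on $U$ and equal $\Gamma^m_Kf$ on $U_\bullet$. The Cauchy--Riemann equation in (a) holds at the points of $\{x\in U:x_m\in\R+I\R\}$ that lie in $U_\bullet$. These points are dense in that set, so (a) holds.

Suppose that $f$ is strongly slice. Then (b) holds for $y\in U_\bullet$. For any $y\in U$, write two points of $\Sigma_m(y)$ as $\phi_J(z)$ and $\phi_{J'}(z)$, with all $\beta_h\ge0$ and with $J,J'$ differing at most in the $m$-th entry. Adding a small $t>0$ to every $\beta_h$ produces two points of a common set $\Sigma_m(y')$, with $y'\in U_\bullet$. Letting $t\to0$ gives (b), and (i) is proved.

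If $f$ is only locally strongly slice, then it is strongly slice on each $V$ by Step~1. Hence $f|_V\in\sr(V)$ by (i), and so $f\in\sr_{loc}(U)$.
\end{proof}

\begin{remark}
Propositions 14 and 43 of \cite{Wirtinger} formulate Definition~\ref{def:loc} with a larger set in place of $\Sigma_m(y)$, obtained by varying $J_1,\ldots,J_m$ together. Theorem~\ref{thm:loc} also holds for that formulation. The only change in the proof is that, in Step~4, $J$ and $J'$ may differ in their first $m$ entries.
\end{remark}

\end{document}
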